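\documentclass[envcountsect]{llncs}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{prop}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{}
\spnewtheorem{prob}[theorem]{Problem}{\itshape}{}
\spnewtheorem{alg}[theorem]{Algorithm}{\itshape}{}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title{A constant-factor algorithm and an approximation scheme\\ for non-preemptive speed-scaling}
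\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give two new approximation algorithms for non-preemptive speed-scaling. Jobs with release dates, deadlines and work volumes must run without interruption on $m$ identical processors. Running at speed $s$ takes power $s^\alpha$, and the total energy is to be minimized.

When $m$ is part of the input, we give a deterministic polynomial-time algorithm whose ratio depends only on $\alpha$. Earlier polynomial-time ratios grow with the number of jobs or with the ratio between the largest and smallest work volumes. This removes the equal-work hypothesis from the constant-factor theorem of Cohen-Addad, Li, Mathieu and Milis, and answers a question of Bampis, Letsios and Lucarelli.

For every fixed $m$, we give a polynomial-time approximation scheme. This is new even for one processor, where the ratio $1+\eps$ was known only in quasi-polynomial time.
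\end{abstract}

\section{Introduction}
A processor that can change its speed saves energy by running as slowly as its deadlines permit. Yao, Demers and Shenker~\cite{YDS} turned this into a scheduling problem in which speed $s$ costs power $s^\alpha$, for a constant $\alpha>1$ (see the survey~\cite{Albers}). If jobs may be interrupted and moved freely, the problem is a convex program. Without interruptions it is much harder, because even a tiny job keeps a long job from running across its life interval on the same processor.

\subsubsection{Problem definition.}

\begin{prob}\label{prob:main}
\textsc{Non preemptive minimum energy scheduling ($\alpha$)}\\
\textbf{Input:} $m$ identical processors and a set $J$ of $n$ jobs. Job $j$ has a \emph{life interval} $L_j=[r_j,d_j]$ of positive length and a work volume $w_j>0$.\\
\textbf{Output:} A \emph{schedule} $S$, that is, an open \emph{execution interval} $I_j\subseteq L_j$ for each job, such that every point lies in at most $m$ of them.\\
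\textbf{Objective:} Minimize $E(S)=\sum_j E(j,I_j)$, where $E(j,I)=w_j^\alpha/|I|^{\alpha-1}$.
\end{prob}

A left-to-right sweep assigns the jobs of a schedule to processors. We write $\OPT$ for the minimum energy. Throughout, $\alpha$ is fixed and arithmetic with $\alpha$th powers and roots is treated as exact.

\subsubsection{Related work.}
The preemptive problem is polynomial on one processor~\cite{YDS}, and on several if migration is allowed~\cite{AAG}. Antoniadis and Huang~\cite{AH} proved that Problem~\ref{prob:main} is strongly NP-hard for $m=1$ and gave a $2^{5\alpha-4}$-approximation for that case. After work of Bampis et al.~\cite{BKLLS}, the ratio was lowered to $(12(1+\eps))^{\alpha-1}$ by Cohen-Addad, Li, Mathieu and Milis~\cite{CLMM} and to $(1+\eps)\tilde B_\alpha$ by Bampis, Letsios and Lucarelli~\cite{BLL}. Here $\tilde B_\alpha=\sum_{k\ge0}k^\alpha e^{-1}/k!$ is the generalized Bell number, so $\tilde B_2=2$ and $\tilde B_3=5$.

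For several processors, the ratio $m^\alpha n^{(\alpha-1)/m}$ was obtained in~\cite{BKLLN}. Cohen-Addad et al.~\cite{CLMM} gave the first ratio independent of $n$ and $m$, but it depends on $r=w_{\max}/w_{\min}$. Their bound was improved in~\cite{BLL}, where the existence of a constant ratio is left as an open question. Quasi-polynomial approximation schemes were given by Huang and Ott~\cite{HO} for laminar instances on one processor, and announced by Im and Shadloo~\cite{IS} for general instances on any number of processors. Table~\ref{tab} collects the bounds.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Time & Approximation ratio\\
\hline\hline
$1|r_j,d_j|E$ & polynomial & $(12(1+\eps))^{\alpha-1}$ \cite{CLMM}, \ $(1+\eps)\tilde B_\alpha$ \cite{BLL}\\
\hline
$1|r_j,d_j|E$ and $Pm|r_j,d_j|E$ & polynomial & $1+\eps$ \textbf{[this paper]}\\
\hline\hline
$P|r_j,d_j|E$ & quasi-polynomial & $1+\eps$ \cite{IS}\\
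 & polynomial & $m^\alpha n^{(\alpha-1)/m}$ \cite{BKLLN}\\
 & polynomial & $(5/2)^{\alpha-1}\tilde B_\alpha((1+\eps)(1+r))^\alpha$ \cite{CLMM}\\
 & polynomial & $\tilde B_\alpha((1+\eps)(1+r))^\alpha$ \cite{BLL}\\
 & polynomial & $O_\alpha(1)$ \textbf{[this paper]}\\
\hline
\end{tabular}
\end{center}
\caption{Results for Problem~\ref{prob:main}. The number of processors is fixed in $Pm$ and is part of the input in $P$.}
\label{tab}
\end{table}

\subsubsection{Our results.}
In Section~\ref{sec:multi} we obtain a constant ratio for arbitrary work volumes and any number of processors (Theorem~\ref{thm:const}). The constant is large, and the bound of~\cite{BLL} remains smaller when $r$ is close to $1$.

In Section~\ref{sec:fixed} we obtain the ratio $1+\eps$ in polynomial time for every fixed number of processors (Theorem~\ref{thm:ptas}). Standard randomized rounding gives the same ratio when $m$ is at least a large multiple of $\log n$ (Proposition~\ref{prop:many}). Between these two ranges we prove only the constant ratio.

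\subsubsection{Preliminaries.}
The \emph{depth} of a family of intervals is the largest number of them that share a point. The depth of a set $X$ of jobs in a schedule $S$ is that of their execution intervals, and $E(S,X)$ is their energy. For an open interval $I$ let $J(I)=\{j: L_j\subset I\}$. If $I$ is contained in the execution interval of a job $k$, then the jobs of $J(I)$ have shorter life intervals than $k$ and have depth at most $m-1$.

\begin{defn}
A \emph{plan} gives each job a processor and an open interval $I_j\subseteq L_j$, so that no $I_j$ contains the life interval of a job on the same processor. The intervals may overlap. The speed of a processor at time $t$ is the sum of $w_j/|I_j|$ over its jobs with $t\in I_j$. The energy of the plan is the integral of the $\alpha$th power of the speed, summed over the processors.
\end{defn}

The next lemma is the argument of~\cite[Section 2]{BLL}, in the form we need.

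\begin{lem}\label{lem:plan}
A plan can be turned in polynomial time into a schedule of no greater energy, with the same assignment to processors. If $X$ is a set of further jobs and no interval on processor $1$ contains the life interval of a job of $X$, this property can be preserved.
\end{lem}
\begin{proof}
Fix a processor. Call an open interval free if it contains no life interval of a job on this processor (or, for processor $1$, of a job of $X$). Extend each $I_j$ to a maximal free interval $W_j\subseteq L_j$. Suppose $\overline{W_k}\subset W_j$. By maximality $W_k$ is the interior of $W_j\cap L_k$, so $L_k\subset W_j$, a contradiction. We can therefore number the jobs so that both endpoints of $W_j$ are non-decreasing in $j$.

Keep the speed function and process the jobs one after another in this order. The work done up to the left end of $W_k$ is at most $w_1+\dots+w_{k-1}$, and up to its right end at least $w_1+\dots+w_k$. So job $k$ runs inside $W_k$. Making its speed constant does not increase the energy.
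\qed\end{proof}

A \emph{dyadic} interval has the form $(a2^k,(a+1)2^k)$ with integers $a,k$. An \emph{elementary} interval is an open interval between two consecutive points of $\bigcup_j\{r_j,d_j\}$. It contains no life interval, and every $L_j$ contains one of length at least $|L_j|/(2n)$. Part (b) below is a variant of the discretization in~\cite{HO}.

\begin{lem}\label{lem:disc}
(a) There is a schedule $S^*$ with $E(S^*)\le 8^{\alpha-1}\OPT$ whose intervals $I_j^*$ are dyadic and satisfy $|I_j^*|\ge |L_j|/(32n^2)$.

(b) For $0<\zeta<1$ one can compute $O(n^2/\zeta)$ \emph{landmarks} with the following property. In any schedule, all endpoints can be moved to landmarks, in the same order, so that every interval keeps at least a fraction $1-\zeta$ of its length.
\end{lem}
\begin{proof}
(a) In an optimal schedule call $j$ short if $|I_j|<|L_j|/(4n^2)$. Moving each short job to a longest elementary interval in $L_j$, on the same processor, gives a plan. Give short jobs the artificial work $|L_j|/(4n^2)$ and the others $|I_j|/2$. All speeds are then at most $1$. So the construction in Lemma~\ref{lem:plan} gives each job an interval at least as long as its artificial work, which is at least $\max\{|I_j|/2,|L_j|/(8n^2)\}$. Now pass to dyadic subintervals of at least a quarter of the length.

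(b) Cut each elementary interval into $\lceil(2n+1)/\zeta\rceil$ equal steps. The endpoints of the schedule divide it into at most $2n+1$ parts. Scale each part by $1-\zeta$, round it up to a whole number of steps, and give the unused steps to the last part.
\qed\end{proof}

Let $\cD_j$ be the set of dyadic intervals in $L_j$ of length at least $|L_j|/(2^{13}n^4)$, and let $\cD=\bigcup_j\cD_j$. These sets have polynomial size.

\section{Multiprocessor scheduling}\label{sec:multi}

\begin{thm}\label{thm:const}
\textsc{Non preemptive minimum energy scheduling ($\alpha$)} has a deterministic polynomial-time algorithm with approximation ratio $(2\alpha)^{O(\alpha)}$, independent of $n$, $m$ and the work volumes.
\end{thm}

\subsection{Overview}
We build a plan, starting with the longest life intervals. The danger is that earlier intervals contain $L_j$ on every processor. We therefore solve a linear program for each interval $I$ and each number $d$ of lost processors, which places $J(I)$ on the remaining ones. A job that chooses an interval pays for the program that it may force on the jobs inside. Chuzhoy et al.~\cite{CGKN} used programs defined recursively over subintervals for machine minimization. There the subproblems supply constraints, while here they supply costs.

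Up to $m$ jobs pay for the same subproblem, so the payments must be discounted. The rounding earns this discount. A job draws a label $i$ and takes the first usable processor among $i,i-1,\dots$, as in hashing with linear probing. It then needs a program with $d$ lost processors only if all of $1,\dots,d$ are unusable, which is exponentially unlikely in $d$.

\subsection{Scheduling algorithm}
We may assume $m\le n$. Let $\eta_d$ be the largest power of two that is at most $1/(128(d+1)^2)$, so that $\sum_{d\ge0}\eta_d\le1/64$. A \emph{context} is a pair $(I,d)$ with $I\in\cD\cup\{\RR\}$ and $0\le d\le m$. Its program has a variable $x_{j,H,i}\ge0$ for each $j\in J(I)$, $H\in\cD_j$ and $d<i\le m$:
\begin{alignat*}{2}
F(I,d)=\text{minimize }\ &\sum_{j,H,i}x_{j,H,i}\bigl(2^{-d}E(j,H)+32F(H,i)\bigr)\\
\text{subject to }\ &\sum_{H,i}x_{j,H,i}=1 &&\forall j\in J(I),\\
&\sum_j\sum_{H\ni t}x_{j,H,i}\le\eta_d &&\forall t\in\RR,\ \forall i.
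\end{alignat*}
Variables of infinite cost are omitted. The value is $0$ if $J(I)$ is empty and $\infty$ if the program is infeasible. Only polynomially many of the constraints are distinct.

\begin{alg}\label{alg:const}
~
\begin{enumerate}
\item Solve the programs of all contexts, for $d=m,m-1,\dots,0$.
\item For each job $j$, in order of non-increasing $|L_j|$:
\begin{enumerate}
\item Call a processor \emph{blocked} for $j$ if an interval on it contains $L_j$. Let $d\ge0$ be maximal such that $1,\dots,d$ are blocked.
\item If $d=0$, the context of $j$ is $(\RR,0)$. Otherwise it is $(I,d)$, where $I$ is the longest interval on processor $d$ that contains $L_j$.
\item Draw a pair $(H,i)$ with the probability $x_{j,H,i}$ given by this context. We call $i$ the \emph{label} of $j$.
\item Give $j$ the interval $H$ on the largest processor $p\le i$ that is not blocked.
\end{enumerate}
\item Apply Lemma~\ref{lem:plan}.
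\end{enumerate}
\end{alg}

\subsection{Analysis}

\begin{lem}\label{lem:lp}
$F(\RR,0)\le 2E(S^*)\sum_{d\ge0}2^{-d}\eta_d^{1-\alpha}$.
\end{lem}
\begin{proof}
Order the jobs by non-increasing $|I^*_j|$. Let the rank of $j$ be one plus the number of earlier jobs whose interval contains $I_j^*$. Ranks are at most $m$, jobs of equal rank have disjoint intervals, and the jobs of $J(I_j^*)$ have larger rank than $j$. Define
\[ c_d=2^{-d}\eta_d^{1-\alpha}+32\eta_d\sum_{d<i\le m}c_i\qquad(0\le d\le m). \]
We claim that $F(I,d)\le c_dE(S^*,J(I))$ if all jobs of $J(I)$ have rank above $d$. For $d=m$ the set $J(I)$ is empty. For $d<m$, cut $I_j^*$ into $1/\eta_d$ equal parts $H$, which belong to $\cD_j$, and set $x_{j,H,i}=\eta_d$, where $i$ is the rank of $j$. This is feasible. For each $i$ the sets $J(H)$ that occur are disjoint subsets of $J(I)$ with ranks above $i$, so the claim follows by downward induction.

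Summing the definition of $c_d$ gives $\sum_dc_d\le\sum_d2^{-d}\eta_d^{1-\alpha}+\frac12\sum_dc_d$, which bounds $c_0$.
\qed\end{proof}

A processor is \emph{busy} at $t$ if, after Step~2, an interval on it contains $t$. A \emph{run} at $t$ is a maximal set of consecutive busy processors.

\begin{lem}\label{lem:runs}
Step 2 always succeeds and produces a plan. For every time $t$:
\begin{enumerate}
\item[(a)] for each $d$, the jobs with $t\in L_j$ use at most one context with second entry $d$;
\item[(b)] if the interval of a job contains $t$, then its processor and its label lie in the same run at $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $j$ have context $(I,d)$ with $d\ge1$, and let $k$ be a job with interval $I$ on processor $d$. If the label of $k$ exceeded $d$, then processor $d+1$ would be blocked for $k$, and hence for $j$. So $k$ drew $(I,d)$, and $F(I,d)$ is finite. By Lemma~\ref{lem:lp} so is $F(\RR,0)$. In Step 2(d), processor $d+1\le i$ is not blocked. Every interval containing $L_j$ is placed before $j$, so the result is a plan.

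For (a), let $t\in L_j$. The longest interval on processor $d$ that contains $t$ contains $I$, hence $L_j$. It was therefore placed before $j$, and it equals $I$. For (b), the processors $p+1,\dots,i$ are blocked for the job, so they are busy at $t$.
\qed\end{proof}

A \emph{chain} is a sequence $\gamma=(j_s,H_s,i_s)_{s=1}^r$, $r\ge1$, in which each variable $x_{j_s,H_s,i_s}$ of the context $(H_{s-1},i_{s-1})$ has a value $x_s>0$. Here $(H_0,i_0)=(\RR,0)$. The jobs of a chain are distinct. Put $x(\gamma)=\prod_sx_s$. Unrolling the definition of $F$ gives
\begin{equation}\label{eq:unroll}
F(\RR,0)=\sum_\gamma 32^{r-1}x(\gamma)\,2^{-i_{r-1}}E(j_r,H_r).
\end{equation}
Entry $s$ of a chain \emph{occurs} if $j_s$ has context $(H_{s-1},i_{s-1})$ and draws $(H_s,i_s)$. By the last proof, the draw of every job ends a chain all of whose entries occur.

Let $\mathcal{R}(\gamma)$ consist of the sets of more than $i_{r-1}$ processors that are the disjoint union of an initial segment, possibly empty, and a segment containing $i_r$. At most $z^2$ of these sets have size $z$. Given $\gamma$, $t$ and $A\in\mathcal{R}(\gamma)$, let $X_j$ indicate that $j$ draws an interval containing $t$ and a label in $A$. Let $q_j$ be the probability of this event given the earlier draws. Define
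\[
Y_j=\begin{cases}\mathbf{1}[\text{entry $s$ occurs}]/x_s&\text{if }j=j_s,\\ 32^{X_j}e^{-32q_j}&\text{if $j$ is not in }\gamma.\end{cases}
\]
Given the earlier draws, $Y_j$ has expectation at most $1$. With $C_\alpha=\max_{N\ge1}N^{\alpha-1}2^{-N}$, put
\[
\Xi=C_\alpha\sum_\gamma32^rx(\gamma)\Bigl(\frac{w_{j_r}}{|H_r|}\Bigr)^{\alpha}\int_{H_r}\sum_{A\in\mathcal{R}(\gamma)}\Bigl(\frac{\sqrt e}{16}\Bigr)^{|A|}\prod_jY_j\;dt .
\]

\begin{lem}\label{lem:xi}
For every outcome of the draws, the energy of the plan is at most $\Xi$.
\end{lem}
\begin{proof}
Let $j$ have interval $I_j$, and let $N_j(t)$ count the intervals on its processor that contain $t$. By convexity, the energy is at most $\sum_j(w_j/|I_j|)^\alpha\int_{I_j}N_j(t)^{\alpha-1}dt$.

Fix $j$, a time $t\in I_j$, and an occurring chain $\gamma$ that ends with the draw of $j$. Let $A$ be the union of the run at $t$ containing the processor of $j$ and the run containing processor $1$, if any. Then $A$ contains $1,\dots,i_{r-1}$ and $i_r$, so $A\in\mathcal{R}(\gamma)$. Put $T=\sum_kX_k$. Lemma~\ref{lem:runs}(b) gives $T\ge|A|$ and $T\ge N_j(t)$. Lemma~\ref{lem:runs}(a) and the capacity constraints give $\sum_kq_k\le|A|\sum_d\eta_d\le|A|/64$. Hence $\prod_kY_k\ge32^{T-r}e^{-|A|/2}/x(\gamma)$, and
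\[
N_j(t)^{\alpha-1}\le C_\alpha2^T\le C_\alpha32^T16^{-|A|}\le C_\alpha32^rx(\gamma)\Bigl(\frac{\sqrt e}{16}\Bigr)^{|A|}\prod_kY_k .
\]
Integrating over $t$ and summing over $j$ proves the lemma.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:const}]
Let $\Xi_k$ be $\Xi$ with the product restricted to the first $k$ jobs of Step~2. Since $\sum_{z>d}z^2(\sqrt e/16)^z\le\sum_{z>d}4^{-z}\le2^{-d}$, equation~\eqref{eq:unroll} gives $\Xi_0\le32C_\alpha F(\RR,0)$.

Given the earlier draws, $\Xi_k$ has expectation at most $\Xi_{k-1}$. As in the method of pessimistic estimators~\cite{Raghavan}, we replace the $k$th draw by a pair of positive probability with $\Xi_k\le\Xi_{k-1}$. To evaluate $\Xi_k$, note that there are polynomially many sets $A$ and essentially different times $t$. Fix both, and factor out the product of $32^{X_j}e^{-32q_j}$ over the first $k$ jobs. The term of a chain is then a product of factors that each depend on two consecutive entries, so the sum over chains can be computed by dynamic programming.

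By Lemmas~\ref{lem:plan}, \ref{lem:disc}, \ref{lem:lp} and~\ref{lem:xi}, the ratio is at most
\[ 64\cdot8^{\alpha-1}C_\alpha\sum_{d\ge0}2^{-d}\bigl(256(d+1)^2\bigr)^{\alpha-1}, \]
which is $(2\alpha)^{O(\alpha)}$.
\qed\end{proof}

With many processors, independent rounding~\cite{RT} does better.

\begin{prop}\label{prop:many}
For every $\eps>0$ there is a constant $c$ such that, if $m\ge c\log n$, a schedule of expected energy at most $(1+\eps)\OPT$ can be found in expected polynomial time.
\end{prop}
\begin{proof}
Let $\zeta$ be a small constant. Allow as endpoints the landmarks and the midpoints of pairs of landmarks. By linear programming, find distributions over intervals, one per job, of least expected energy subject to covering each point at most $(1-\zeta)m$ times in expectation. Given a landmark schedule, we may take each interval with probability $1-2\zeta$ and each of its halves with probability $\zeta$. So the value is at most $(1+O(\zeta))\OPT$. Sample independently until the depth is at most $m$. By the Chernoff and union bounds, a trial fails with probability $O((n^2/\zeta)^2e^{-\zeta^2m/3})\le\zeta$. Conditioning on success costs a factor of at most $1/(1-\zeta)$.
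\qed\end{proof}

\section{Scheduling on a fixed number of processors}\label{sec:fixed}

\begin{thm}\label{thm:ptas}
For every fixed $m$ and $\eps>0$, \textsc{Non preemptive minimum energy scheduling ($\alpha$)} on $m$ processors has a deterministic polynomial-time $(1+\eps)$-approximation algorithm.
\end{thm}

The proof is by induction on $m$. For $m=0$ only the empty instance is feasible, so let $m\ge1$ and assume the theorem for $m-1$ and every accuracy. The letter $C$ denotes constants that depend only on $m$ and $\alpha$, and it suffices to reach the ratio $1+C\eps$. We assume that $1/\eps$ is an integer and round each work volume up to the form $2^i(1+k\eps)$ with integers $i$ and $0\le k<1/\eps$.

We use constants $\Lambda,K,M,\tau,R,\xi$, fixed in this order. Lemma~\ref{lem:complete} provides $\Lambda$. The integer $K$ is large, and $M=K^q$ with $q=\lceil K^\alpha\rceil$. Then $\tau$ is small, $R$ is large and $\xi$ is small. Here large and small are relative to $m,\alpha,\eps$ and the earlier constants. We use $n$ only as an upper bound on the number of jobs, so we may assume $n\ge K$.

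\subsection{Overview}
We first give each job a \emph{price}. The prices add up to $O(\OPT)$, and omitted jobs can be inserted at the end for a constant times their price. A price also suggests a speed, which lets us sort the jobs into \emph{bands} of comparable speeds.

A near-optimal schedule then splits into disjoint \emph{blocks}. A block runs all jobs whose life interval it contains, together with some other jobs from a single band. After guessing a bounded number of execution intervals, scheduling a block is a problem on $m-1$ processors.

We choose blocks one band at a time, by a dynamic program that passes jobs down a decomposition of the timeline. As in the quasi-polynomial framework of Im, Li, Moseley and Torng~\cite{ILMT}, a state holds only a sketch of these jobs. The point is that within one band $O(\log n)$ bits suffice. We also use shifting~\cite{HM,Arora} and linear grouping~\cite{FL}.

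\subsection{Prices}
For $H\in\cD$, compute a $2$-approximate schedule of $J(H)$ on $m-1$ processors and let $G(H)$ be its energy, or $\infty$ if there is none. We now run the greedy rule of online $L_p$ load balancing~\cite{AAGKKV}. Start with the function $\sigma=0$. Each job in turn chooses an interval $H_j\in\cD_j$ that minimizes
\[ G(H)+\int_H\bigl((\sigma+w_j/|H|)^\alpha-\sigma^\alpha\bigr), \]
and adds $w_j/|H_j|$ to $\sigma$ on $H_j$. The \emph{price} $\pi_j$ is this minimum, rounded up so that $\pi_j/w_j$ is a power of two. From now on $\sigma$ is the final function, and $\pi(X)=\sum_{j\in X}\pi_j$.

Define the \emph{nominal length} $\ell_j$ by $w_j^\alpha/\ell_j^{\alpha-1}=\pi_j$, and the \emph{density} by $\rho_j=\pi_j/\ell_j$. Then $\ell_j\le|L_j|$ and $\pi_j=w_j\rho_j^{1-1/\alpha}$. For the analysis, fix an optimal schedule $O$. Let $\nu(I)$ be $\int_I\sigma^\alpha$ plus the energy that $O$ spends during $I$. We shall use that for each $\zeta>0$ there is a $C_\zeta$ with
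\begin{equation}\label{eq:split}
(a+b)^\alpha\le(1+\zeta)a^\alpha+C_\zeta b^\alpha\qquad(a,b\ge0).
\end{equation}

\begin{lem}\label{lem:price}
There is a constant $C_1=C_1(m,\alpha)$ such that:
\begin{enumerate}
\item[(a)] $\pi(J)$ and $\nu(\RR)$ are at most $C_1\OPT$.
\item[(b)] The jobs with $\ell_j<|L_j|/n^3$ have total price at most $C_1\OPT/n$.
\item[(c)] Let $\ell_j\ge|L_j|/n^3$. If an interval $I\subseteq L_j$ with $|I|\ge C_1\ell_j$ lies in an execution interval of $O$, then $\nu(I)\ge\rho_j|I|/C_1$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:split}, every $H\in\cD_j$ satisfies
\[ \pi_j\le2G(H)+\frac1{2m}\int_H\sigma^\alpha+C\,E(j,H). \]
Take $H=I_j^*$ and sum over $j$. We have $G(I_j^*)\le2E(S^*,J(I_j^*))$, the depth of $S^*$ is at most $m$, and $\int\sigma^\alpha\le\pi(J)$. So $\pi(J)\le C\,E(S^*)+\pi(J)/2$, which gives (a).

For a suitable constant $C_0\ge1$, the last term of the display is at most $\pi_j/2$ when $|H|\ge C_0\ell_j$. Then $\pi_j\le4G(H)+\int_H\sigma^\alpha$. In (b), a longest elementary interval in $L_j$ contains $n^2/C$ disjoint such intervals $H$, all with $G(H)=0$. Hence $\pi_j\le C\,\OPT/n^2$. In (c), $I$ contains $|I|/(C\ell_j)$ disjoint such intervals. Each has $G(H)\le2E(O,J(H))\le2\nu(H)$, hence $\nu(H)\ge\pi_j/9$.
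\qed\end{proof}

A schedule of some of the jobs is \emph{closed} if it includes $J(I)$ for each of its execution intervals $I$.

\begin{lem}\label{lem:complete}
There is a constant $\Lambda=\Lambda(m,\alpha,\eps)$ such that, from a closed schedule $A$ of $J\setminus D$, one can compute in polynomial time a schedule of $J$ of energy at most $(1+\eps)E(A)+\Lambda\pi(D)$.
\end{lem}
\begin{proof}
We first build a closed schedule $B$ that includes $D$ and has $E(B)\le\pi(D)$. The maximal intervals $H$ among the $H_j$, $j\in D$, are disjoint. For each of them, schedule $J(H)$ on processors $2,\dots,m$ with energy $G(H)$. Put every remaining job of $D$ on processor $1$ with interval $H_j$. Apply Lemma~\ref{lem:plan} with $X$ the set of jobs not yet placed. The result is closed. The energy bound holds because, by convexity, leaving out other jobs only lowers the increments of the greedy rule.

Write $A_k$ and $B_j$ for the execution intervals, and fix the processors in both schedules. Let $N$ be a large constant and $1\le r\le N$. For $j\in D$, take the $r$th of $N$ equal parts of $B_j$ and cut it into thirds. If some $A_k$ of length at least $|B_j|/N$ meets the middle third, then $A_k$ contains an outer third. In this case we make $j$ a \emph{guest}, with that outer third and the processor of $k$ in $A$. Otherwise the middle third is \emph{reserved} by $j$.

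Call $A_k$ \emph{hit} if it meets a reserved interval. If this interval is reserved by $j$, then $|A_k|<|B_j|/N$, so $B_j$ contains an endpoint of $A_k$. At most $2m$ jobs $j$ qualify, each for at most two values of $r$. Choose $r$ so that the hit intervals have energy at most $4mE(A)/N$. Now place each job by the first rule that applies.
\begin{enumerate}
\item A job whose life interval lies in a reserved interval takes its interval and processor from $B$.
\item A job that has reserved an interval takes that interval and its processor from $B$.
\item A guest or a job of $A$ cuts its interval at the endpoints of the reserved intervals, and keeps the longest of the at most $4m+1$ parts. If this part lies in an interval reserved by $j$, the job moves to the processor of $j$ in $B$. Otherwise it keeps its processor.
\end{enumerate}
To see that this is a plan, let $I$ be one of its intervals, on processor $p$. If $I$ lies in a reserved interval, then it lies in an interval that $B$ has on $p$. The jobs of $J(I)$ follow rule 1, so they avoid $p$. Otherwise $I$ meets no reserved interval and lies in an interval that $A$ has on $p$. The jobs of $J(I)$ then belong to $A$ and are not hit, so they too avoid $p$.

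Jobs of $A$ that are not hit are unchanged. Every other job uses a subinterval of its own interval in $A$ or $B$, so these jobs have depth at most $2m$. Their values $E(j,\cdot)$ add up to at most $C(E(A)/N+N^{\alpha-1}E(B))$. The lemma follows from \eqref{eq:split} with $\zeta=\eps/2$, once $N$ is large enough.
\qed\end{proof}

\subsection{Scheduling algorithm}
The algorithm tries all integer \emph{offsets} $0\le u<q$, $0\le y<M-1$ and $0\le z<K$. For $i\in\mathbb{Z}$ put
\[ g_i=K^uM^i,\qquad \Gamma_i=g_i\Bigl(\mathbb{Z}+\frac{y}{M-1}\Bigr). \]
Then $\Gamma_{i+1}\subset\Gamma_i$. An open interval $I$ has \emph{level} $i$ if $g_i\le|I|<g_{i+1}$. It is \emph{aligned} if, in addition, its endpoints lie in $\Gamma_i$ and it contains no point of $\Gamma_{i+1}$. If two aligned intervals of different levels meet, the one of higher level contains the other.

A job is \emph{regular} if
\begin{enumerate}
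\item[(R1)] $\pi_j\ge\pi(J)/(Kn)$ and $\ell_j\ge|L_j|/n^3$;
\item[(R2)] $L_j$ contains no point of any $\Gamma_i$ with $g_i\ge M|L_j|$;
\item[(R3)] $\lfloor\log_R\rho_j\rfloor\not\equiv z\pmod K$.
\end{enumerate}
Put $\theta_b=R^{z+1+bK}$. \emph{Band} $b$ is the set $J_b$ of regular jobs with $\theta_b\le\rho_j<R^{K-1}\theta_b$. Every regular job lies in one band, and densities in different bands differ by a factor of at least $R$. Let $\cI_b$ be the set of aligned intervals $I$ that meet some $L_j$, $j\in J_b$, with $\ell_j/K\le|I|\le KM\ell_j$. By (R1) it has polynomial size.

\begin{defn}
A \emph{block} $\beta$ of band $b$ consists of an interval $I\in\cI_b$ and a schedule inside $I$ of all jobs of $J(I)$, called \emph{inner}, and of some jobs of $J_b\setminus J(I)$ with $\ell_j\le K|I|$, called \emph{outer}. It has at most $M$ \emph{lids}. A lid is either the execution interval of one inner job, or an interval in which some outer jobs run consecutively at a common speed and which lies in all their life intervals. The jobs that belong to no lid must have depth at most $m-1$. The \emph{mass} of the block is $\mu(\beta)=E(\beta)+\theta_b|I|$.
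\end{defn}

Two blocks \emph{meet} if their intervals do. A block with interval $I$ \emph{encloses} another block if $I$ contains that block's interval and the life intervals of all its jobs. A \emph{system} is a family of blocks with disjoint intervals and disjoint sets of jobs. It forms a closed schedule.

Given a system $\cA$, let $c(j)$ be the energy of $j$ in $\cA$, or $\Lambda\pi_j$ if $j$ is absent. The \emph{cost} of $\cA$ is $\sum_jc(j)$. A block $\beta$ is \emph{admissible} if it encloses every block of $\cA$ that it meets, and its outer jobs are absent from $\cA$. To \emph{add} it, we delete the enclosed blocks and insert $\beta$. This changes $c$ only on the jobs of $\beta$, and lowers the cost by
\[ \gain(\beta)=\sum_{j\in\beta}c(j)-E(\beta). \]
Gain and mass extend to systems by summation. The following lemma is proved in Section~\ref{sec:dp}.

\begin{lem}\label{lem:dp}
Given $\cA$ and $b$, one can find in polynomial time a system $\cN$ of admissible blocks of band $b$ such that $\gain(\cN)\ge\tau\mu(\cN)$ and, for every system $\cC$ of admissible blocks of band $b$,
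\[ \gain(\cN)-\tau\mu(\cN)\ \ge\ \gain(\cC)-(\tau+\xi)\mu(\cC)-\xi\pi(J_b). \]
\end{lem}

\begin{alg}\label{alg:ptas}
Compute the prices. For each choice of the offsets do the following, and return the best schedule found.
\begin{enumerate}
\item $\cA\gets\emptyset$.
\item For each non-empty band $b$, in decreasing order, add to $\cA$ the system $\cN_b$ given by Lemma~\ref{lem:dp}.
\item Insert the absent jobs using Lemma~\ref{lem:complete}.
\end{enumerate}
\end{alg}

Admissibility and gain for a block of band $b$ always refer to $\cA$ just before $\cN_b$ is added. The cost starts at $\Lambda\pi(J)$ and stays non-negative, so
\begin{equation}\label{eq:mass}
\sum_b\mu(\cN_b)\le\Lambda\pi(J)/\tau .
\end{equation}

\subsection{Analysis}

\begin{lem}\label{lem:align}
For some offsets, the irregular jobs have total price at most $C\,\OPT/K$, and the execution interval of each job $j$ in $O$ has subintervals $\hat I_j\subset I_j^\circ$ as follows. The interval $\hat I_j$ is aligned, $|\hat I_j|\le K\ell_j$, and $I_j^\circ$ extends beyond $\hat I_j$ by at least $|\hat I_j|/K$ on both sides. Moreover $\sum_jE(j,\hat I_j)\le(1+\eps)\OPT$.
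\end{lem}
\begin{proof}
Choose the offsets uniformly at random. Condition (R2) needs checking only for the least $i$ concerned, and fails for at most one value of $y$. Condition (R3) fails for one value of $z$. With Lemma~\ref{lem:price}, the expected price of the irregular jobs is at most $C\,\OPT/K$.

Obtain $I_j^\circ$ by shortening the execution interval to length $K\ell_j$ if it is longer. This adds at most $K^{1-\alpha}\pi(J)$ to the energy. Remove a fraction $1/K$ from each end, leaving an interval of length $p$, and let $Kg_i\le p<Kg_{i+1}$. Cut it at the points of $\Gamma_{i+1}$, keep a longest part, and round the endpoints inward to $\Gamma_i$. This is $\hat I_j$.

Its length is at least $(1-2/K)p$ if there is no cut, at least $p/3$ if there is one, and $g_{i+1}>p/K$ if there are more. We have $p\ge g_{i+1}/K$ for only two values of $u$. For the other values there is at most one cut, with probability at most $2/K$ over $y$. So cutting and rounding multiply the expected energy by at most
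\[ (1-2/K)^{1-\alpha}+2\cdot3^{\alpha-1}/K+2K^{\alpha-1}/q\le1+C/K. \]
Markov's inequality, applied to the price and to the increase in energy, gives the offsets.
\qed\end{proof}

Fix these offsets and the corresponding systems $\cN_b$.

\begin{lem}\label{lem:structure}
There is a system $\cO$ of cost at most $(1+2\eps)\OPT$ and mass at most $CKM\,\OPT$, in which every block of band $b$ encloses each block of $\bigcup_{b'>b}\cN_{b'}$ that it meets.
\end{lem}
\begin{proof}
Let $I^+$ be the interval concentric with $I$ and $M^6$ times as long. Note that
\begin{equation}\label{eq:dilate}
I'\cap I\ne\emptyset\ \text{ and }\ |I'|\ge|I|/M^5\quad\Longrightarrow\quad I\subseteq (I')^+ .
\end{equation}
Let $U_b$ be the union of $I^+$ over the intervals $I$ of the blocks of $\cN_{b'}$ and the intervals $I=\hat I_k$, $k\in J_{b'}$, for all $b'>b$. A job is \emph{good} if it lies in a band $b$ and
\[ \text{(G1) } |\hat I_j|\ge\ell_j/K,\qquad \text{(G2) } \nu(I_j^\circ)\le K\pi_j,\qquad \text{(G3) } \hat I_j\not\subseteq U_b . \]
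A job violating (G1) has $\pi_j\le K^{1-\alpha}E(j,\hat I_j)$. The jobs violating (G2) have total price at most $m\nu(\RR)/K$. Since $\sum_{b<b'}R^{K-1}\theta_b\le2\theta_{b'}/R$, those that satisfy (G1) and violate (G3) have total price at most
\[ \sum_bmKR^{K-1}\theta_b|U_b|\le\frac{2mKM^6}{R}\Bigl(\sum_b\mu(\cN_b)+K\pi(J)\Bigr). \]
By \eqref{eq:mass} and the choice of $K$ and $R$, the jobs that are not good have total price at most $\eps\,\OPT/\Lambda$.

Start with all intervals $\hat I_j$. While some component $I$ of their union contains the interval of a job $j\notin J(I)$ that is not good, delete that job. Components only shrink, so for every component $I$ all jobs of $J(I)$ remain. At the end, all other jobs running in $I$ are good, and we call them outer. We show that each component is a block.

The intervals of highest level $i$ in $I$ cover $I$. Hence $I$ is aligned and $|I|\le g_{i+1}$. A minimal cover by these intervals has at most $M$ members, and we take them as lids. The remaining jobs have depth at most $m-1$. The first and last lid belong to outer jobs, the \emph{end jobs}, and have length at least $|I|/M$. By \eqref{eq:dilate} and (G3), no outer job is in a lower band than an end job. In particular the end jobs lie in the same band $b$. We claim:
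\begin{equation}\label{eq:long}
\text{if $k$ lies in a band above $b$ and $L_k$ contains an endpoint of $I$, then }\ell_k\ge|I|/M^4 .
\end{equation}
Let $x\in\Gamma_i$ be that endpoint and $j$ its end job. By (R2), $|L_k|>g_i/M\ge|I|/M^2$. Also $I_j^\circ$ contains all points at distance less than $|I|/M^2$ from $x$. So $|L_k\cap I_j^\circ|\ge|I|/M^2$. If $\ell_k<|I|/M^4$, then Lemma~\ref{lem:price}(c) and (G1) give
\[ \nu(I_j^\circ)\ge\frac{R\rho_j|I|}{C_1M^2}\ge\frac{R\,\pi_j}{C_1KM^2}>K\pi_j , \]
contrary to (G2). This proves \eqref{eq:long}.

The life interval of an outer job contains an endpoint of $I$. So an outer job $k$ of a higher band would have $|\hat I_k|\ge|I|/M^5$, by \eqref{eq:long} and (G1). By \eqref{eq:dilate} the end jobs would then violate (G3). Hence all outer jobs lie in $J_b$, and they satisfy $\ell_k\le K|I|$. An end job $j$ shows that $I\in\cI_b$ and $\theta_b|I|\le KM\pi_j$. We have obtained a system with the stated cost and mass.

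Finally, let a block of $\cN_{b'}$, $b'>b$, have an interval $I'$ that meets $I$. By \eqref{eq:dilate} and (G3), $|I'|<|I|/M^5$, so $I'\subset I$. Its outer jobs have $\ell_k\le K|I'|<|I|/M^4$. By \eqref{eq:long} their life intervals contain no endpoint of $I$, so they lie in $I$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:ptas}]
Let $\cO_b$ be the blocks of band $b$ in $\cO$, and let $\cN_b'$ be the blocks of $\cN_b$ that meet a block of $\cO$ of a lower band. If two blocks of different bands share a job, it is inner to one of them, so they meet. By Lemma~\ref{lem:structure}, a block added before band $b$ is therefore either enclosed by a given $\beta\in\cO_b$, or disjoint from it in both time and jobs. Hence $\beta$ is admissible, and $\gain(\beta)$ equals $\Lambda\sum_{j\in\beta}\pi_j-E(\beta)$ minus the gains of the earlier blocks that it encloses. Summing over $\cO$,
\[ \sum_b\bigl(\gain(\cO_b)+\gain(\cN_b')\bigr)=\Lambda\pi(J)-\mathrm{cost}(\cO). \]
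The blocks of $\cN_b'$ are enclosed by blocks of $\cO\setminus\cO_b$, so $\cC=\cO_b\cup\cN_b'$ is a system. Since $\mu(\cN'_b)\le\mu(\cN_b)$ and $\xi\le\tau$, Lemma~\ref{lem:dp} gives
\[ \gain(\cN_b)\ge\gain(\cO_b)+\gain(\cN_b')-2\tau\mu(\cO_b)-\xi\mu(\cN_b)-\xi\pi(J_b). \]
By \eqref{eq:mass}, the final cost of $\cA$ is thus at most
\[ \mathrm{cost}(\cO)+2\tau\mu(\cO)+\xi(\Lambda/\tau+1)\pi(J)\le(1+3\eps)\OPT . \]
Lemma~\ref{lem:complete} loses a further factor of at most $1+\eps$.
\qed\end{proof}

\subsection{Finding the blocks of one band}\label{sec:dp}
It remains to prove Lemma~\ref{lem:dp}. Let $\zeta$ be small relative to all constants so far. Choose an integer $h$ with $6M^{-h}\le\zeta^2$, put $h'=\lceil h/\zeta\rceil$, and let $\delta$ be small relative to all of these. From here on $O(\cdot)$ may hide any of the constants.

\subsubsection{Scheduling one block.}

\begin{lem}\label{lem:oracle}
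Given a set of jobs of which at most $M$ are designated, consider the schedules in which the other jobs have depth at most $m-1$. If there is one, we can find one of energy at most $1+C\zeta$ times the minimum, in polynomial time.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:disc}(b) we may compete with such a schedule whose endpoints are landmarks. Let $E$ be its energy. Guess its designated intervals $I_1,I_2,\dots$, sorted by left endpoint, and a number $E'\in[E,2E]$. There are polynomially many guesses, as $E$ is at most the number of jobs times its largest term.

For each non-empty $D_i=I_i\cap\bigcup_{k<i}I_k$, create a dummy job with life interval $\overline{D_i}$, whose energy on $D_i$ is $E'/\zeta^2$. A point in $r\ge1$ designated intervals lies in exactly $r-1$ of the $D_i$. So the dummies and the other jobs fit on $m-1$ processors. Schedule them with ratio $1+\zeta^4/M$, hence with additive error at most $\zeta E$. No dummy can cost less than $E'/\zeta^2$. So the energy of the other jobs grows by at most $\zeta E$, and each dummy costs at most $(1+2\zeta^2)E'/\zeta^2$. Each dummy therefore occupies at least a fraction $1-\zeta$ of its life interval.

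Remove a fraction $\zeta$ from both ends of every $I_i=(s_i,e_i)$. Let $t$ lie in the shortened $I_k$ and $I_i$, with $k<i$. We have $D_i=(s_i,e)$ with $\min\{e_i,e_k\}\le e\le e_i$, and $s_k\le s_i$. Hence $(1-\zeta)s_i+\zeta e<t<(1-\zeta)e+\zeta s_i$, so dummy $i$ runs at $t$. Thus where $r$ shortened intervals overlap, at least $r-1$ dummies run. Replacing the dummies by the designated jobs gives depth at most $m$. We return the best feasible result over all guesses.
\qed\end{proof}

\subsubsection{Decomposing the timeline.}
The \emph{color} of a job of $J_b$ with work $2^i(1+k\eps)$ is the pair $(k,\pi_j/w_j)$. There are $O(1)$ colors. The \emph{size} of a job is its work divided by the least work in its color. By (R1), sizes are powers of two and at most $Kn$. Within a color, price is proportional to size.

We try every $0\le i_0<h'$ and keep the best result. A \emph{cell} is a component of $\RR\setminus\Gamma_i$ for some $i\equiv i_0\pmod{h'}$. Each cell has $M^{h'}$ children, whose endpoints are its \emph{marks}. The \emph{home} of an aligned interval $I$ is the smallest cell that properly contains it. The endpoints of $I$ are marks of its home, and every proper descendant of the home is inside $I$ or disjoint from it.

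Let $T$ consist of the cells that meet a life interval of $J_b$, from the lowest level of a home for $\cI_b$ up to the first level whose cells are as long as all these homes and all $M|L_j|$, $j\in J_b$. By (R1) all these lengths are within a polynomial factor, so $T$ has polynomial size. By (R2) each life interval of $J_b$ lies in one top cell. We treat the top cells separately, so assume that $T$ is a tree.

We decompose $T$ into \emph{pieces}, in the manner of balanced box decompositions~\cite{AMNSW}. The first piece is $T$. In a piece $P$ we choose a cell $v(P)$, the \emph{pivot}, and the components of $P-v(P)$ are its subpieces in the next generation. The \emph{holes} of $P$ are the earlier pivots whose parent is in $P$. The \emph{territory} $X(P)$ is the top cell of $P$ minus the closures of its holes. The endpoints of the top cell and of the holes are its \emph{corners}. The territories of the subpieces are disjoint subsets of $X(P)$ and contain no mark of $v(P)$.

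A job of $J_b$ that is absent from $\cA$ is \emph{activated} at $P$ if $L_j\subset X(P)$ and $L_j$ contains a mark of $v(P)$. This happens at most once. An outer job of an admissible block with home $v(P)$ is activated at $P$ or at an ancestor of $P$. Indeed, $L_j$ contains a mark of $v(P)$, and for each piece on the way to $P$ this mark is in the territory or is a corner. Until $j$ is activated, $L_j$ contains no corner, so it stays in the territory.

Divide the jobs activated at $P$ into \emph{groups} by color, size, and the leftmost mark of $v(P)$ in their life interval. Consider a group of $N$ jobs and let $k=\lceil\zeta N\rceil$. Sort it by release date and cut it into batches of $k$ jobs, the last possibly smaller. Raise each release date to the latest in its batch. Lower the deadlines symmetrically. We call the resulting interval the \emph{window} of the job. It still contains the mark.

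The jobs of a group that have the same window form a \emph{bundle}. Each piece creates $O(\log n)$ bundles. A bundle has \emph{age} $1$ in that piece, $2$ in its subpieces, and so on. It is \emph{pending} in such a piece if the territory contains an endpoint of its window. So it is pending in at most two pieces of each generation.

\begin{lem}\label{lem:pivots}
The pivots can be chosen so that there are $\lambda=O(\log n)$ generations, every piece has at most $6$ holes, and in every piece the ages $a$ of the pending bundles satisfy $\sum1.2^a=O(\log n)$.
\end{lem}
\begin{proof}
A weighted tree has a vertex whose removal leaves components of at most half the weight. We take such a vertex as pivot, using three weightings in rotation. The first gives every cell weight $1$, which bounds $\lambda$. The second puts weight $1$ on the parent of each hole. A generation adds at most one hole, so there are never more than $6$.

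The third considers each window endpoint in $X(P)$ of a bundle created above $P$, and puts weight $1.2^a$ on the smallest cell of $P$ that contains it. If the total is $\Phi$, then in a subpiece it is at most $1.2\Phi+O(\log n)$, and at most $0.6\Phi+O(\log n)$ when this weighting is used. As $1.2^2\cdot0.6<1$, it stays $O(\log n)$.
\qed\end{proof}

\subsubsection{Sketches.}
In a piece $P$, the \emph{clipped window} of a job with window $W$ is the smallest closed interval containing $W\cap X(P)$. The \emph{class} of the job in $P$ is its bundle, if that is pending. Otherwise it is the pair formed by its color and its clipped window. Such a clipped window is empty or joins two corners, so there are $O(1)$ of these \emph{plain} classes. The class in $P$ determines the class in each subpiece.

An \emph{item} is a class together with a size. Like a job, it has a work volume, a price and a nominal length. For a multiset $f$ of items and a given class, let $V_f(s)$ be the total size of the items of that class with size at least $s$. The \emph{deficit} $\df(f,f')$ is the sum, over the classes, of $\max_s(V_f(s)-V_{f'}(s))^+$ times the price per unit of size. It satisfies the triangle inequality and is subadditive under union of multisets. Merging classes does not increase it.

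\begin{lem}\label{lem:pack}
Apart from items of total price $\df(f,f')$, the items of $f$ can be packed into items of $f'$ of the same class, each item of $f'$ receiving a total size at most its own.
\end{lem}
\begin{proof}
In each class, pack greedily by decreasing size. Sizes are powers of two, so an item of size $s$ is rejected only when all items of $f'$ of size at least $s$ are full. If $s$ is the least rejected size, the total rejected size is $V_f(s)-V_{f'}(s)$.
\qed\end{proof}

\begin{defn}
A \emph{sketch} for $P$ is a multiset $f$ of items, of total size at most $Kn^2$, with the following properties. For a pending bundle of $N$ jobs and age $a$, its items have the size of these jobs, and their number is a multiple of $\lceil\delta N/a^2\rceil$ and at most $N$. For each plain class there is a power of two $\Delta\ge1$ that divides all $V_f(s)$ and satisfies $V_f(1)\le2\Delta\lambda/\delta$.
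\end{defn}

\begin{lem}\label{lem:sketch}
Each piece has $n^{O(1)}$ sketches. If $f$ consists of the items of some jobs activated at or above $P$, there is a sketch $[f]$ for $P$ with $\df([f],f)=0$ and
\[ \df(f,[f])\le\frac{\delta\,\pi(f)}{\lambda}+\sum_{B\text{ pending}}\frac{\delta\,\pi(B)}{\mathrm{age}(B)^2}. \]
\end{lem}
\begin{proof}
The pending bundles allow at most $\prod(a^2/\delta+1)=\exp(O(\sum1.2^a))=n^{O(1)}$ choices. In a plain class, $V_f/\Delta$ is a monotone sequence of $O(\log n)$ integers between $0$ and $O(\log n)$. There are $2^{O(\log n)}$ such sequences.

To obtain $[f]$, round down the count of each pending bundle, which loses fewer than $\delta N/a^2$ items. In a plain class, take the largest power of two $\Delta\le\max\{1,\delta V_f(1)/\lambda\}$, and round each $V_f(s)$ down to a multiple of $\Delta$. The values for sizes $s\ge\Delta$ do not change, and each smaller size divides $\Delta$, so the result describes a multiset of items. Each value drops by at most $\Delta-1\le\delta V_f(1)/\lambda$.
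\qed\end{proof}

\subsubsection{The dynamic program.}
We use only those intervals of $\cI_b$ that satisfy the enclosing condition of admissibility. A \emph{state} consists of a piece $P$, a sketch $f$ for $P$, and for each hole a \emph{tag}, which is an interval or is blank. The initial state is $T$ with the empty sketch. The value of a state is the best total over the following choices, where $v=v(P)$.
\begin{enumerate}
\item Choose a set $\cV$ that is either a single interval containing $v$, with home in $P$, or a possibly empty set of disjoint intervals with home $v$. In the second case these intervals are \emph{opened}. Every hole that lies in $v$ and in an interval of $\cV$ must have that interval as its tag. Old holes keep their tags. The new hole $v$ is tagged with the single interval in the first case, and is blank in the second.
\item Let $f^{\mathrm{new}}$ be the items of the jobs activated at $P$ that lie in no $J(I)$, $I\in\cV$. Earn $\Lambda\pi(f^{\mathrm{new}})$.
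\item The \emph{receivers} are the subpieces whose top cell lies in no interval of $\cV$, together with $M$ lid receivers and one ordinary receiver for each opened interval. Choose a sketch $f_r$ for $P$ for each receiver $r$. Pay $\Lambda\,\df(f+f^{\mathrm{new}},\sum_rf_r)$.
\item For each receiving subpiece, choose a sketch $f'$ for it and pay $\Lambda\,\df(f_r,f')$, computed with the classes of the subpiece. Earn the value of the resulting state.
\item For each opened interval $I$, all received items must have nominal length at most $K|I|$. Regard each item as a job whose life interval is the part of its clipped window in $\overline I$. Merge the items of each non-empty lid receiver into one job, adding their work and intersecting their life intervals. Designate these jobs and some jobs of $J(I)$, at most $M$ in all. Apply Lemma~\ref{lem:oracle} to the merged jobs, the ordinary items and $J(I)$. If it returns energy $E$, earn $\sum_{j\in J(I)}c(j)-\tau\theta_b|I|-(1+\tau)E$.
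\end{enumerate}
Infeasible choices are excluded. There are $O(1)$ receivers, so the numbers of states and choices are polynomial.

\begin{lem}\label{lem:sound}
A solution of the dynamic program yields a system $\cN$ of admissible blocks for which $\gain(\cN)-\tau\mu(\cN)$ is at least its value.
\end{lem}
\begin{proof}
Let $I$ be opened, with home $w$. In every piece containing $w$, the holes inside $I$ have tag $I$. This holds by Step~1 when $w$ is the pivot. It passes back to earlier pieces, since such a hole is either inherited or lies in a new hole inside $I$, whose tag $I$ forces $\cV=\{I\}$. It follows that $\cV=\{I\}$ whenever the pivot of a piece containing $w$ lies in $I$. If a cell inside $I$ is separated from $w$ before it becomes a pivot, then $I\in\cV$ at that moment, and the subpiece of the cell is not a receiver. So $\cV=\{I\}$ at every visited piece whose pivot lies in $I$.

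If two opened intervals with different homes met, one would contain the home of the other, which we have just excluded. An opened interval containing a mark of a visited pivot has that pivot as its home or contains it, so it belongs to $\cV$. Hence no job counted in Step~2 is inner to an opened interval.

Now pass these jobs down the solution, packing them by Lemma~\ref{lem:pack} in Steps 3 and 4. The jobs in an item have its color, their total size is at most its size, and their life intervals contain its clipped window. The price of the lost jobs is at most the sum of the deficits. In Step~5, replace each ordinary item and each merged job by the jobs that it holds, run consecutively at a common speed. This does not increase the energy, and the designated jobs become the lids.
\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:dp}]
Opening nothing has value $0$, so the optimal value is non-negative. By Lemma~\ref{lem:sound}, it remains to find a solution of value at least $\gain(\cC)-(\tau+\xi)\mu(\cC)-\xi\pi(J_b)$. The \emph{seat} of an outer job of $\cC$ is its lid if it has one, and its execution interval otherwise. The distinct seats have depth at most $m$. We first modify the outer jobs of $\cC$ in three steps.

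\emph{Levels.} Remove the outer jobs of every block whose level $i$ satisfies $(i-i_0)\bmod h'<h$. For some $i_0$ their price is at most $\zeta\pi(J_b)$. For any other block, with interval $I$, the children of the home have length at most $M^{-h}|I|$.

\emph{Windows.} Consider a group of $N$ jobs with mark $x$. If $k=1$, its windows are the life intervals, so let $2\le k\le2\zeta N$. List its outer jobs seated to the left of $x$ in the order of release dates. Give each the place of the job $k$ positions later in this list, and remove the last $k$. Each remaining seat then lies in the window of its new job. Treat the right side symmetrically. At most $m$ seats contain $x$. For each of them, the jobs whose window misses part of the seat lie in one batch of release dates or one batch of deadlines, and we remove them. In all we remove at most $(2m+2)k$ jobs of the group, so the total price removed is at most $C\zeta\pi(J_b)$.

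\emph{Holes.} Let a block $\beta$ with outer jobs have interval $I$ and home $v(P)$. The holes of $P$ that meet $I$ have total length at most $\zeta^2|I|$. Shrink each seat of length at least $\zeta|I|$ to the convex hull of its intersection with $X(P)$. This multiplies its energy by at most $1+C\zeta$. Empty the shorter seats that meet a hole. They have total length at most $C\zeta|I|$. By H\"older's inequality and $\pi_j=w_j\rho_j^{1-1/\alpha}$, the price of their jobs is at most
\[ E(\beta)^{1/\alpha}\bigl(C\zeta|I|R^K\theta_b\bigr)^{1-1/\alpha}\le(CR^K\zeta)^{1-1/\alpha}\mu(\beta). \]
Every seat now lies in the clipped windows of its jobs.

Let $\cV$ and the tags describe the intervals of $\cC$ truthfully, so that exactly these intervals are opened. Route each remaining outer job from the piece where it is activated, through the subpieces containing the home of its block, to the receiver of its lid or to the ordinary receiver. Wherever the program needs a sketch, use $[f^*]$, where $f^*$ consists of the items routed there. Since $\df([f^*],f^*)=0$, the items in Step~5 fit into the places of the routed jobs. So for a block $\beta$ of $\cC$, Lemma~\ref{lem:oracle} returns energy at most $(1+C\zeta)E(\beta)$.

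The deficits paid add up to at most the price of the new items that are not routed, plus the sum of all terms $\df(f^*,[f^*])$. The first part cancels against Step~2. For the second we use Lemma~\ref{lem:sketch}. A job lies in at most $2\lambda$ of the multisets $f^*$, a bundle is pending in at most two pieces per generation, and the number of receivers per piece does not depend on $\delta$. So the sum is at most $\zeta\pi(J_b)$, by the choice of $\delta$. The solution therefore has value at least
\[ \gain(\cC)-\bigl(\tau+C\zeta+\Lambda(CR^K\zeta)^{1-1/\alpha}\bigr)\mu(\cC)-C\Lambda\zeta\,\pi(J_b), \]
which suffices by the choice of $\zeta$.
\qed\end{proof}

\section{Open problems}
\begin{itemize}
\item Is there a polynomial-time approximation scheme when $m$ is part of the input? By Theorem~\ref{thm:ptas} and Proposition~\ref{prop:many}, the remaining case is that of unbounded $m=O(\log n)$. Our induction on $m$ makes the exponent of the running time grow with $m$.
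\item Can the ratio in Theorem~\ref{thm:const} be lowered to $2^{O(\alpha)}$, or to a small constant for $\alpha\le3$?
\item Is there a constant ratio when work volumes depend on the processor? That problem is APX-hard~\cite{CLMM}. Algorithm~\ref{alg:const} moves jobs between processors and so needs them to be identical.
\item Is there a scheme for one processor with running time $f(\alpha,\eps)\,n^{O(1)}$?
\end{itemize}

\end{document}
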